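\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\Square}{\ensuremath{\Box}}
\newcommand{\leK}{\leq_{\mathrm{K}}}
\newcommand{\twoE}{{}^{2}\mathsf{E}}
\newcommand{\otp}{\mathsf{otp}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\dom}{\mathsf{dom}}

\begin{document}
\title{Post's problem for the Kleene degrees of coanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of reals $A$ is Kleene reducible to a set of reals $B$ if membership in $A$ can be computed from $B$, a real parameter and the number quantifier $\twoE$. It is known that the coanalytic sets fall into just two Kleene degrees when every real has a sharp, and that there are intermediate degrees in $L$ and in generic extensions of $L$. We show that the large cardinal hypothesis is necessary. If $a^\#$ does not exist, then there are infinitely many pairwise Kleene incomparable $\Pi^1_1(a)$ sets, and $\langle \mathcal{P}(\omega), \subseteq \rangle$ embeds into the Kleene degrees of coanalytic sets. So the number of these degrees is $2$ if analytic determinacy holds, and $2^{\aleph_0}$ if it fails. It also follows that the number of Borel isomorphism types of non-Borel analytic sets is either $1$ or $2^{\aleph_0}$. The proof controls Kleene computations by forcing over a partially-elementary end extension that has no least new ordinal.
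\end{abstract}

\section{Introduction}

Kleene's recursion in higher types \cite{kle59} gives a notion of relative computability for sets of reals: $A \leK B$ if the characteristic function of $A$ is recursive in that of $B$, the functional $\twoE$ and a real. The Borel sets play the part of the recursive sets, and the coanalytic sets play the part of the recursively enumerable sets. Post's problem therefore asks whether there is a coanalytic set that is neither Borel nor of the largest coanalytic degree. The answer depends on the universe of sets. By work of Martin and Steel (see \cite{ste80}), there is no such set if every real has a sharp. Hrbacek \cite{hrb78} and Hrbacek and Simpson \cite{hs80} obtain incomparable degrees in $L$ and in generic extensions of $L$, and the intermediate degrees are studied further in \cite{wei82, sw83}.

This leaves the question of whether a negative solution to Post's problem requires sharps. Harrington \cite{har78} answers the corresponding question for Borel maps: if all non-Borel analytic sets are Borel isomorphic, then every real has a sharp. A Borel map, however, has a fixed countable rank. A Kleene computation can run for a number of steps that depends on its input and on the answers it has received from the oracle. To our knowledge, the question for Kleene reducibility has remained open. We show that sharps are required, and that the absence of a single sharp already produces the greatest possible number of degrees. If $a^\#$ does not exist, then there are infinitely many pairwise incomparable $\Pi^1_1(a)$ sets, and $\langle \mathcal{P}(\omega), \subseteq \rangle$ embeds into the Kleene degrees of coanalytic sets (Theorem \ref{Th:Main}). This also strengthens Harrington's theorem, by giving $2^{\aleph_0}$ Borel isomorphism types in place of two.

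The method comes from McKenzie \cite{mck24}, who uses the Barwise Compactness Theorem to build $\Sigma_n$-elementary end extensions that retain a prescribed theory. He exploits two features of these extensions. In the presence of \textsf{Powerset} they add no subsets to old sets. And when they have no least new ordinal, a bound that is trivial in the extension can be pulled back to give an instance of collection. Section \ref{sec:extensions} puts these ideas into the form that we need. The first feature will make certain stationary sets, and a function that bounds the answers of the oracle, available in the extension. The second will show that no computation from the oracle escapes a given admissible set.

In section \ref{sec:colouring} we show that if $a^\#$ does not exist, then a colouring of the ordinals defined in $L[a]$ has infinitely many colours that are stationary in $V$. The colouring is a local version of one used by S. Friedman \cite{fri99}. Our coanalytic sets consist of well-founded trees whose nodes are labelled with partial information about the colours of their ranks. In section \ref{sec:trees} we show that a generic tree whose labels conflate two stationary colours cannot be converted into a tree whose labels separate them. This uses a labelled form of Steel's forcing with tagged trees \cite{ste78}, which is also the forcing behind \cite{har78}. These ingredients are combined in section \ref{sec:degrees}.

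\section{Background} \label{sec:background}

We work in $\mathsf{ZFC}$. We write $\mathsf{ZFC}_m$ for the subtheory of $\mathsf{ZFC}$ in which separation and collection are restricted to $\Sigma_m$-formulae, and $\mathsf{KP}$ for Kripke-Platek Set Theory. The notation $\mathcal{M} \prec_{e,n} \mathcal{N}$ means that $\mathcal{N}$ is a $\Sigma_n$-elementary extension of $\mathcal{M}$ in which no element of $\mathcal{M}$ acquires new members. The well-founded part of a model is always identified with a transitive set, and the ordinals in it are called {\bf standard}.

\begin{theorem} \label{Th:McKenzie}
(McKenzie \cite[Theorem 4.14]{mck24}) Suppose that $n \geq 1$ and that $S$ is a recursively enumerable extension of $\mathsf{KP}+\Pi_n\textsf{-Collection}+\Sigma_{n+1}\textsf{-Foundation}$. Every countable $\mathcal{M} \models S$ has an extension $\mathcal{N} \models S$ such that $\mathcal{M} \prec_{e,n} \mathcal{N}$ and some element of $\mathcal{N}$ contains all elements of $\mathcal{M}$. \Square
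\end{theorem}

It is convenient to take a {\bf real} to be a subset of $V_\omega$. The reals are identified with Cantor space using a recursive enumeration of $V_\omega$. For a real $z$, let $L_0[z]= V_\omega$, let $L_{\alpha+1}[z]$ consist of the sets definable with parameters over $\langle L_\alpha[z], \in, z \rangle$, and take unions at limits. All admissible sets are assumed to contain $\omega$. If $B$ is a set of reals, then an admissible set $H$ is {\bf $B$-admissible} if $\langle H, \in, B \cap H \rangle$ satisfies separation and collection for the $\Delta_0$-formulae of the expanded language. We use the following classical facts (see \cite{bar75}):
\begin{itemize}
\item[(A1)] If a well-founded tree belongs to an admissible set, then so does its rank function.
\item[(A2)] If $x$ is a real and $\phi$ is $\Sigma_1$, then the set of reals $w$ such that $\phi(w,x)$ holds in the least admissible set containing $w$ and $x$ is $\Pi^1_1(x)$.
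\end{itemize}

The functional $\twoE$ decides whether a given function from $\omega$ to $\omega$ has a zero. We write $A \leK B$ if there is a real $x$ such that the characteristic function $\chi_A$ is recursive, in the sense of \cite{kle59}, in $\chi_B$, $\twoE$ and $x$. This is a preorder, and its equivalence classes are the {\bf Kleene degrees}. A coanalytic set is {\bf Kleene complete} if every coanalytic set is Kleene reducible to it. We need only the following standard properties of Kleene recursion (see \cite{hin78}):
\begin{itemize}
\item[(K1)] The Borel sets form the least degree. Every set has the same degree as its complement. If $A$ is the preimage of $B$ under a Borel function, then $A \leK B$.
\item[(K2)] A partial function from the reals to $\omega$ whose graph is $\Pi^1_1(x)$ is partial recursive in $\twoE$ and $x$.
\item[(K3)] If $H$ is $B$-admissible and $z \in H$ is a real, then every real that is recursive in $\chi_B$, $\twoE$ and $z$ belongs to $H$.
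\end{itemize}

\begin{theorem} \label{Th:Steel}
(Martin, Steel; see \cite{har78, ste80})
\begin{itemize}
\item[(I)] If $a^\#$ exists, then every $\Pi^1_1(a)$ set is either Borel or Kleene complete.
\item[(II)] If every real has a sharp, then any two non-Borel analytic sets are Borel isomorphic. \Square
\end{itemize}
\end{theorem}

Part (I) comes from Martin's theorem that $a^\#$ implies the determinacy of Boolean combinations of $\Pi^1_1(a)$ sets. This applies to the Wadge game between a complete $\Pi^1_1$ set and a $\Pi^1_1(a)$ set $B$, and shows that $B$ is either complete for continuous reductions or analytic. Recall also that, by the theorems of Martin and Harrington \cite{har78}, analytic determinacy holds if and only if every real has a sharp.

Finally, we need two theorems of Jensen, relativised to a real.

\begin{definition}
Let $K$ be a transitive class and let $\theta$ be an ordinal. A limit ordinal $\gamma$ is {\bf $K$-singular} if $K$ contains a cofinal subset of $\gamma$ of order type less than $\gamma$. A {\bf $K$-square sequence on $\theta$} is a sequence $\langle C_\gamma \rangle \in K$, indexed by the $K$-singular ordinals $\gamma<\theta$, such that
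\begin{itemize}
\item[(i)] $C_\gamma$ is closed and unbounded in $\gamma$, and $\otp(C_\gamma)<\gamma$;
\item[(ii)] if $\eta<\gamma$ is a limit point of $C_\gamma$, then $\eta$ is $K$-singular and $C_\eta= C_\gamma \cap \eta$.
\end{itemize}
\end{definition}

\begin{theorem} \label{Th:Jensen}
(Jensen \cite{jen72, dj75}; see also \cite{dev84}) Let $a$ be a real.
\begin{itemize}
\item[(I)] (Global square) There is an $L[a]$-square sequence on every ordinal.
\item[(II)] (Covering) If $a^\#$ does not exist, then every uncountable set of ordinals is contained in a set in $L[a]$ of the same cardinality. \Square
\end{itemize}
\end{theorem}

\section{End extensions with no least new ordinal} \label{sec:extensions}

In this section we obtain the end extensions that will be used to control Kleene computations. For models of full $\mathsf{ZFC}$, elementary end extensions with no least new ordinal are classical \cite{hut76}. Theorem \ref{Th:McKenzie} lets us work with fragments, whose transitive models exist outright. The minimality argument below is the one used in \cite[Theorem 3.4]{mck24}.

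\begin{theorem} \label{Th:Extension}
Let $m \geq 3$, let $\phi$ be a formula and let $r$ be a real such that $\phi(r)$ holds. Then there are a countable transitive $M \models \mathsf{ZFC}_m+\phi(r)$ with $r \in M$, and a countable $\mathcal{N} \models \mathsf{ZFC}_m$, such that
\begin{itemize}
\item[(I)] $M \prec_{e,2} \mathcal{N}$, and $V_\alpha^{\mathcal{N}}= V_\alpha^M$ for all ordinals $\alpha \in M$;
\item[(II)] $\mathcal{N}$ has nonstandard ordinals, and its standard ordinals are exactly the ordinals of $M$.
\end{itemize}
\end{theorem}

\begin{proof}
By the Reflection Theorem, $r$ belongs to a countable transitive model of $\mathsf{ZFC}_m+\phi(r)$. Let $M$ be such a model of least height. Apply Theorem \ref{Th:McKenzie}, with $n=2$ and $S= \mathsf{ZFC}_m$, to get $\mathcal{N}$. By passing to an elementary submodel we may take $\mathcal{N}$ to be countable. The formula $X= V_\alpha$ is $\Delta_2$ in $\mathsf{ZFC}_m$, so (I) holds.

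The rank of a set that contains all elements of $M$ is a new ordinal. Suppose that there is a least new ordinal $\gamma$. It is a limit ordinal, so by (I) the members of $V_\gamma^{\mathcal{N}}$ are exactly the elements of $M$. Since $\mathcal{N}$ is an $\omega$-model, it then satisfies the $\Sigma_1$ statement that $r$ belongs to a transitive model of $\mathsf{ZFC}_m+\phi(r)$. So $M$ contains such a model, contrary to the minimality of its height. Thus there is no least new ordinal, and (II) follows. \Square
\end{proof}

The next lemma is the underspill argument of \cite[Theorem 3.1]{mck24}, applied to a predicate. Without the predicate, it is a form of Ville's lemma on well-founded parts.

\begin{lemma} \label{Th:Underspill}
Let $\mathcal{K}$ be an $\omega$-model of $\mathsf{ZFC}_3$ that has nonstandard ordinals, and let $\delta$ be the set of its standard ordinals. Let $z$ be a real of $\mathcal{K}$ and let $H= L_\delta[z]$. Then $H$ is admissible. Moreover, $H$ is $B$-admissible for every set of reals $B$ such that
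\begin{itemize}
\item[(i)] $B \cap L_\beta[z] \in H$ for all $\beta<\delta$;
\item[(ii)] for some $B^*$ in $\mathcal{K}$, $B \cap H= \{w \in H \mid \mathcal{K} \models w \in B^*\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion is the case $B= \emptyset$ of the following argument. The ordinal $\delta$ is a limit, and $\mathcal{K}$ computes $L_\beta[z]$ correctly for $\beta<\delta$. Separation for $\Delta_0$-formulae of the expanded language follows from (i), so only collection needs proof.

Let $\phi(u,v)$ be such a formula, with parameters in $H$, and let $\phi^*$ be obtained by replacing the predicate with membership in $B^*$. By (ii), for $u, v \in H$, $\phi(u,v)$ holds in $H$ if and only if $\phi^*(u,v)$ holds in $\mathcal{K}$. Suppose that $b \in H$ and that $(\forall u \in b) \exists v\, \phi(u,v)$ holds in $H$. Then every nonstandard ordinal $\eta$ satisfies
\[
\mathcal{K} \models (\forall u \in b)(\exists v \in L_\eta[z])\, \phi^*(u,v).
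\]
In $\mathcal{K}$ there is a least $\eta$ with this property. It is standard, because below every nonstandard ordinal there is another. So $L_\eta[z] \in H$ is the required bound. \Square
\end{proof}

\section{Colouring the ordinals in the absence of a sharp} \label{sec:colouring}

In this section we define a colouring of the ordinals that can be computed in the levels of $L[a]$, and show that many of its colours are stationary if $a^\#$ does not exist. Fix a real $a$ for the rest of the paper.

Given a $K$-square sequence on $\theta$, define the {\bf depth} of $\xi<\theta$ by recursion. If $\xi$ is $K$-singular, then its depth is one more than the depth of $\otp(C_\xi)$. Otherwise its depth is $0$. The idea of using depth together with covering is taken from \cite{fri99}.

\begin{definition}
Let $K$ be either $L[a]$ or one of its levels, and let $\xi \in K$ be an infinite ordinal. Let $\theta \in K$ be the least ordinal above $\xi$ such that no function in $K$ maps a smaller ordinal onto $\theta$. Define $c^K(\xi)$ to be the depth of $\xi$ with respect to the $<_{L[a]}$-least $K$-square sequence on $\theta$. In all other cases, including those in which $\theta$ or the sequence does not exist, let $c^K(\xi)=0$. We write $c$ for $c^{L[a]}$ and $c^\alpha$ for $c^{L_\alpha[a]}$.
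\end{definition}

The function $\langle \alpha, \xi \rangle \mapsto c^\alpha(\xi)$ is $\Delta_1$ in the parameter $a$, uniformly over admissible sets.

\begin{lemma} \label{Th:Local}
If $\theta$ is an uncountable cardinal and $\alpha \geq \theta^+$, then $c^\alpha$ and $c$ agree below $\theta$. In particular, if $\alpha$ is an uncountable limit cardinal, then $c^\alpha$ and $c$ agree below $\alpha$.
\end{lemma}

\begin{proof}
Let $\xi<\theta$. The least cardinal of $L[a]$ above $\xi$ is at most $\theta$. So all functions, cofinal sets and sequences that are relevant to the definition of $c(\xi)$ have hereditary cardinality at most $\theta$ in $L[a]$. By condensation they belong to $L_{\theta^+}[a]$. \Square
\end{proof}

\begin{theorem} \label{Th:Stationary}
Suppose that $a^\#$ does not exist. Then there is an infinite $N \subseteq \omega$ such that, for arbitrarily large regular cardinals $\theta$, all of the sets $\{\xi<\theta \mid c(\xi)=k\}$ with $k \in N$ are stationary in $\theta$.
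\end{theorem}

\begin{proof}
Cardinals, cofinalities and stationarity are computed in $V$. By covering,
\begin{equation} \label{eq:Covering}
\textrm{every limit ordinal } \xi \geq \aleph_2 \textrm{ with } \cf(\xi)<|\xi| \textrm{ is } L[a]\textrm{-singular}.
\end{equation}
Let $\mu$ be a singular cardinal and let $\theta= \mu^+$. By (\ref{eq:Covering}), no ordinal strictly between $\mu$ and $\theta$ is regular in $L[a]$, so $\theta$ is also the successor of $\mu$ in $L[a]$. Let $\langle C_\gamma \rangle$ be the least $L[a]$-square sequence on $\theta$, and measure depth using this sequence. Then $c(\xi)$ is the depth of $\xi$ whenever $\mu \leq \xi<\theta$.

We prove the following by induction on $j \in \omega$: if $\gamma \leq \theta$ and $\cf(\gamma) \geq \aleph_{2j+1}$, then every club $D \subseteq \gamma$ has an element of depth at least $j$. This is trivial for $j=0$. Assume that it holds for $j$, and let $D$ be club in $\gamma \leq \theta$, where $\cf(\gamma) \geq \aleph_{2j+3}$. Choose a limit point $\xi<\gamma$ of $D$ with $\xi>\aleph_{2j+2}$ and $\cf(\xi)= \aleph_{2j+1}$. By (\ref{eq:Covering}), $C_\xi$ is defined. Let $D'$ be the set of $\eta \in D \cap \xi$ that are limit points of $C_\xi$. Since $\cf(\xi)$ is uncountable, $D'$ is club in $\xi$. So
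\[
\{\otp(C_\eta) \mid \eta \in D'\}= \{\otp(C_\xi \cap \eta) \mid \eta \in D'\}
\]
is club in $\otp(C_\xi)$, which has cofinality $\aleph_{2j+1}$. By the induction hypothesis, there is $\eta \in D'$ such that $\otp(C_\eta)$ has depth at least $j$. Then $\eta$ has depth at least $j+1$, which completes the induction.

Taking $\gamma= \theta$ shows that $\{\xi<\theta \mid c(\xi) \geq j\}$ is stationary for every $j$. A countable union of nonstationary sets is nonstationary, so the set $N_\theta$ of colours that are stationary in $\theta$ is infinite. There is a proper class of choices for $\mu$ and only a set of possible values of $N_\theta$. So some value $N$ occurs for arbitrarily large $\theta$. \Square
\end{proof}

\section{Limitations of generic labelled trees} \label{sec:trees}

In this section we show that the labels of a generic tree cannot be refined by any transformation of bounded size.

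Let $\mathsf{Seq}$ be the set of nonempty finite sequences of natural numbers. A {\bf labelled tree} is a function $w: \mathsf{Seq} \longrightarrow \omega$. Its underlying tree is
\[
T_w= \{\sigma \in \omega^{<\omega} \mid w(\tau)>0 \textrm{ for all nonempty } \tau \subseteq \sigma\}.
\]
Let $\mathsf{WF}$ be the set of labelled trees $w$ such that $T_w$ is well-founded. For $w \in \mathsf{WF}$, we write $\rho_w(\sigma)$ for the rank of $\sigma$ in $T_w$, and $\rho(w)$ for $\rho_w(\emptyset)$. Every ordinal below $\rho(w)$ is the rank of a nonempty node.

Labels will be constrained only at $\varepsilon$-numbers, the ordinals $\kappa$ with $\omega^\kappa= \kappa$. These ordinals are closed under addition and multiplication, and they form a club in every regular uncountable cardinal.

\begin{definition}
Let $\nu$ be a limit ordinal and let $d: \nu \longrightarrow \omega \backslash \{0\}$. A condition $p$ in $\mathbb{P}(\nu,d)$ consists of a finite set $\dom(p) \subseteq \mathsf{Seq}$ that is closed under nonempty initial segments, together with a {\bf tag} $h_p(\sigma)<\nu$ and a {\bf label} $\ell_p(\sigma) \in \omega$ for each $\sigma \in \dom(p)$, such that
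\begin{itemize}
\item[(i)] if $\sigma, \sigma^\frown n \in \dom(p)$, then $h_p(\sigma^\frown n)<h_p(\sigma)$ or both tags are $0$;
\item[(ii)] $\ell_p(\sigma)=0$ if and only if $h_p(\sigma)=0$;
\item[(iii)] if $h_p(\sigma)$ is an $\varepsilon$-number, then $\ell_p(\sigma)= d(h_p(\sigma))$.
\end{itemize}
We write $q \leq p$ if $h_q \supseteq h_p$ and $\ell_q \supseteq \ell_p$. For $\alpha \geq 1$, we write $p \sim_\alpha q$ if $\ell_p= \ell_q$ and $\min(h_p(\sigma), \alpha)= \min(h_q(\sigma), \alpha)$ for all $\sigma \in \dom(p)$.
\end{definition}

A generic filter gives a tag and a label to every element of $\mathsf{Seq}$, and its labels form a labelled tree $y$. By density, every ordinal below $\nu$ is a tag, and a node with tag $\alpha$ has children with all tags below $\alpha$. By induction, a node with positive tag $1+\xi$ has rank $\xi$ in $T_y$. So infinite tags coincide with ranks.

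Fix $\nu$ and $d$. The following is Steel's retagging lemma \cite{ste78}, with labels added.

\begin{lemma} \label{Th:Retagging}
Let $\alpha \geq 1$ with $\alpha+\omega \leq \nu$. Suppose that $p \sim_{\alpha+\omega} q$ and $p' \leq p$. Then there is $q' \leq q$ such that $q' \sim_\alpha p'$ and $h_{q'}(\sigma)<\alpha+\omega$ for all $\sigma \in \dom(q') \backslash \dom(q)$.
\end{lemma}

\begin{proof}
Choose $n \geq 1$ such that every tag of $p'$ that is below $\alpha+\omega$ is below $\alpha+n$, and every $\sigma \in \dom(p')$ has length $|\sigma| \leq n$. Give $q'$ the domain and labels of $p'$, and the tags
\[
h_{q'}(\sigma)= \left\{ \begin{array}{ll}
h_q(\sigma) & \textrm{if } \sigma \in \dom(p),\\
h_{p'}(\sigma) & \textrm{if } \sigma \notin \dom(p) \textrm{ and } h_{p'}(\sigma)<\alpha+\omega,\\
\alpha+(2n-|\sigma|) & \textrm{otherwise.}
\end{array} \right.
\]
Every tag of $p'$ below $\alpha+\omega$ is unchanged, and all the other nodes have tags at least $\alpha+n$ in $q'$. Tags given by the third clause are successor ordinals, so (ii) and (iii) hold.

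For (i), we need only consider a node $\sigma$ with a child $\tau \notin \dom(p)$. If $h_{p'}(\sigma)<\alpha+\omega$, then both tags are unchanged. Otherwise $h_{q'}(\sigma) \geq \alpha+(2n-|\sigma|)$, whereas $h_{q'}(\tau) \leq \alpha+(2n-|\tau|)$. So $q'$ is a condition with the required properties. \Square
\end{proof}

We use infinitary propositional formulae to describe transformations of $y$. The atomic formulae are the expressions $\dot{y}(\sigma)=i$, where $\sigma \in \mathsf{Seq}$ and $i \in \omega$. Formulae are built from these using negation and conjunctions of sets of formulae, and $\bigvee$ abbreviates $\neg \bigwedge \neg$. We write $p \Vdash \psi$ if $p$ forces that the generic labelled tree satisfies $\psi$. So $p$ forces a conjunction if and only if it forces each conjunct, and $p \Vdash \neg \psi$ if and only if no extension of $p$ forces $\psi$. Call $\psi$ {\bf $\alpha$-invariant} if $p \sim_\alpha q$ implies that $p \Vdash \psi$ if and only if $q \Vdash \psi$. This property is preserved by increasing $\alpha$.

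\begin{lemma} \label{Th:Invariance}
Atomic formulae are $\omega$-invariant. A conjunction of $\alpha$-invariant formulae is $\alpha$-invariant. If $\alpha+\omega \leq \nu$, then the negation of an $\alpha$-invariant formula is $(\alpha+\omega)$-invariant.
\end{lemma}

\begin{proof}
A condition forces $\dot{y}(\sigma)=i$ if and only if none of its extensions gives $\sigma$ a label other than $i$. So the first assertion follows from Lemma \ref{Th:Retagging} with $\alpha=1$. The second is immediate. For the third, let $\psi$ be $\alpha$-invariant and let $p \sim_{\alpha+\omega} q$. By Lemma \ref{Th:Retagging}, $p$ has an extension that forces $\psi$ if and only if $q$ does. \Square
\end{proof}

\begin{definition}
Let $\theta$ be a regular uncountable cardinal. A {\bf $\theta$-scheme} is a family $\Psi= \langle \psi_{\sigma,i} \mid \sigma \in \mathsf{Seq}, i \in \omega \rangle$ of formulae in which every conjunction has fewer than $\theta$ conjuncts. We say that $\Psi$ {\bf transforms} a labelled tree $y$ into a labelled tree $w$ if, for all $\sigma$ and $i$, $w(\sigma)=i$ if and only if $y$ satisfies $\psi_{\sigma,i}$.
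\end{definition}

The next theorem is the combinatorial core of the paper. We show that a way of forcing a node to have rank $\kappa$, for stationarily many $\kappa$, also works at limit points of these $\kappa$ whose labels look the same.

\begin{theorem} \label{Th:NoTransformation}
Let $\theta \leq \nu$ be a regular uncountable cardinal and let $e: \theta \longrightarrow \omega$. Suppose that $S_0, S_1 \subseteq \theta$ are stationary, that $d$ is constant on $S_0 \cup S_1$, and that $e(\kappa) \neq e(\lambda)$ for all $\kappa \in S_0$ and $\lambda \in S_1$. Let $\Psi$ be a $\theta$-scheme. Then $\mathbb{P}(\nu,d)$ forces that $\Psi$ does not transform the generic labelled tree into any $w \in \mathsf{WF}$ such that
\begin{itemize}
\item[(a)] $\rho(w) \geq \theta$;
\item[(b)] $w(\sigma)= e(\rho_w(\sigma))$ whenever $\rho_w(\sigma)$ is an $\varepsilon$-number below $\theta$.
\end{itemize}
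\end{theorem}

\begin{proof}
Suppose that $p$ forces that $\Psi$ does produce such a $w$. For $\sigma \in \mathsf{Seq}$ and $\xi<\theta$, define formulae $R_{\sigma,\xi}$ by
\[
R_{\sigma,0}= \bigwedge_{\emptyset \neq \tau \subseteq \sigma} \neg \psi_{\tau,0}, \qquad R_{\sigma,\xi+1}= \bigvee_{n \in \omega} R_{\sigma^\frown n,\xi}, \qquad R_{\sigma,\xi}= \bigwedge_{\eta<\xi} R_{\sigma,\eta} \ \ (\xi \textrm{ a limit}).
\]
Below $p$, the formula $R_{\sigma,\xi}$ says that $\sigma \in T_w$ and $\rho_w(\sigma) \geq \xi$. By Lemma \ref{Th:Invariance} and the regularity of $\theta$, there is $\beta<\theta$ such that all $\psi_{\sigma,i}$ and all $R_{\sigma,0}$ are $\beta$-invariant. By induction, $R_{\sigma,\xi}$ is $(\beta+(\omega \cdot 2) \cdot \xi)$-invariant. Hence, for every $\varepsilon$-number $\kappa$ with $\beta<\kappa<\theta$,
\begin{equation} \label{eq:Invariance}
\psi_{\sigma,i} \textrm{ and } R_{\sigma,\kappa} \textrm{ are } \kappa\textrm{-invariant, and } \neg R_{\sigma,\kappa+1} \textrm{ is } (\kappa+\omega \cdot 3)\textrm{-invariant.}
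\end{equation}

Let $E$ be the set of $\varepsilon$-numbers in $S_0 \cup S_1$ that exceed $\beta$ and all those tags of $p$ that are below $\theta$. For $\kappa \in E$, let $Q_\kappa$ be the set of $q \leq p$ whose tags outside $\dom(p)$ are below $\kappa \cdot 2$. For $\kappa<\lambda$ in $E$ and $q \in Q_\kappa$, obtain $s_{\kappa\lambda}(q)$ from $q$ by replacing each tag of the form $\kappa+\xi$, where $\xi<\kappa$, with $\lambda+\xi$.

This replacement preserves the order of the tags and does not move the tags of $p$. The only $\varepsilon$-number that it can remove is $\kappa$, the only one that it can introduce is $\lambda$, and $d(\kappa)= d(\lambda)$. So $s_{\kappa\lambda}(q) \in Q_\lambda$, and $s_{\kappa\lambda}(q) \sim_\kappa q$. Note also that $s_{\kappa'\lambda} \circ s_{\kappa\kappa'}= s_{\kappa\lambda}$ when $\kappa<\kappa'<\lambda$.

For each $\kappa \in E \cap S_0$, use (a) to choose $q_\kappa \leq p$ and $\sigma_\kappa$ such that
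\[
q_\kappa \Vdash R_{\sigma_\kappa,\kappa} \land \neg R_{\sigma_\kappa,\kappa+1}.
\]
By (\ref{eq:Invariance}) and Lemma \ref{Th:Retagging}, applied with $q=p$ and $\alpha= \kappa+\omega \cdot 3$, we may take $q_\kappa \in Q_\kappa$. By (b), $q_\kappa \Vdash \psi_{\sigma_\kappa, e(\kappa)}$. Each tag of $q_\kappa$ outside $\dom(p)$ has the form $\xi$ or $\kappa+\xi$ with $\xi<\kappa$. By Fodor's Lemma, there is a stationary set of $\kappa$ on which these finitely many $\xi$ have a common bound below $\theta$. That leaves fewer than $\theta$ possibilities for $\sigma_\kappa$ and for the description of $q_\kappa$ in terms of $\kappa$. So there are a stationary $S \subseteq E \cap S_0$ and a node $\sigma$ such that $\sigma_\kappa= \sigma$ and $s_{\kappa\kappa'}(q_\kappa)= q_{\kappa'}$ for all $\kappa<\kappa'$ in $S$.

Since $S_1$ is stationary, there is $\lambda \in E \cap S_1$ with $\lambda= \sup(S \cap \lambda)$. Let $q= s_{\kappa\lambda}(q_\kappa)$, which is the same condition for all $\kappa \in S \cap \lambda$. For each such $\kappa$ we have $q \sim_\kappa q_\kappa$, so (\ref{eq:Invariance}) gives
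\begin{equation} \label{eq:WrongLabel}
q \Vdash R_{\sigma,\kappa} \land \psi_{\sigma, e(\kappa)}.
\end{equation}
Since $q \leq p$, it follows that $q$ forces $\rho_w(\sigma) \geq \lambda$.

We claim that $q$ also forces $\rho_w(\sigma) \leq \lambda$. If not, then there are $r \leq q$ and $n \in \omega$ with $r \Vdash R_{\sigma^\frown n,\lambda}$. By (\ref{eq:Invariance}) and Lemma \ref{Th:Retagging}, with $\alpha= \lambda$, we may take $r \in Q_\lambda$. Each tag of $r$ outside $\dom(p)$ has the form $\xi$ or $\lambda+\xi$ with $\xi<\lambda$. Choose $\kappa \in S \cap \lambda$ above all of these $\xi$, and obtain $t$ from $r$ by replacing each such tag $\lambda+\xi$ with $\kappa+\xi$. Since $d(\kappa)= d(\lambda)$, $t$ is a condition. Moreover, $t \leq q_\kappa$ and $t \sim_\kappa r$. Now $r \Vdash R_{\sigma^\frown n,\kappa}$, so $t \Vdash R_{\sigma^\frown n,\kappa}$ by (\ref{eq:Invariance}). This contradicts $q_\kappa \Vdash \neg R_{\sigma,\kappa+1}$, and proves the claim.

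So $q$ forces that $\rho_w(\sigma)= \lambda$, and hence, by (b), that $w(\sigma)= e(\lambda)$. This contradicts (\ref{eq:WrongLabel}), because $e(\kappa) \neq e(\lambda)$ for $\kappa \in S$. \Square
\end{proof}

To apply this theorem we need the usual translation of the ramified language into infinitary formulae. Write $x \oplus y$ for the real $(\{0\} \times x) \cup (\{1\} \times y)$.

\begin{lemma} \label{Th:Schemes}
Let $M$ be a transitive model of $\mathsf{ZFC}_3$, let $x \in M$ be a real and let $\beta<\theta$, where $\theta$ is a regular uncountable cardinal in $M$. Let $y$ be any labelled tree, and let $w \in L_\beta[x \oplus y]$ be a labelled tree. Then some $\theta$-scheme of $M$ transforms $y$ into $w$.
\end{lemma}

\begin{proof}
Write $z= x \oplus y$. We define terms, independently of $y$, so that the terms of level $\eta$ denote exactly the elements of $L_\eta[z]$. The terms of level $0$ are constants for the elements of $V_\omega$. The terms of level $\eta+1$ are those of level $\eta$, together with a term for the set defined over $\langle L_\eta[z], \in, z \rangle$ by $\phi(u, \vec{t}\,)$, for each first-order $\phi$ and each tuple $\vec{t}$ of terms of level $\eta$. At limits take unions.

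By recursion on $\eta \leq \beta$, and then on $\phi$, we assign to each sentence $\phi(\vec{t}\,)$ with terms of level $\eta$ a propositional formula that $y$ satisfies if and only if $\langle L_\eta[z], \in, z \rangle \models \phi(\vec{t}\,)$. Connectives are kept, and quantifiers become conjunctions or disjunctions over the terms of level $\eta$. An atomic sentence of level $0$ is either decided by $x$ or is equivalent to some $\dot{y}(\sigma)=i$. An atomic sentence of limit level belongs to an earlier level. An atomic sentence of level $\eta+1$ concerns definable subsets of $L_\eta[z]$, so by extensionality it is equivalent, uniformly in $y$, to a sentence of level $\eta$.

This recursion takes place in $M$, where there are fewer than $\theta$ terms of level $\beta$. If $t$ denotes $w$, then the formulae assigned to the sentences $\langle \sigma, i \rangle \in t$ form the required scheme. \Square
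\end{proof}

\section{Kleene degrees of coanalytic sets} \label{sec:degrees}

In this section we define the coanalytic sets and determine the reductions between them.

\begin{definition}
For $Z \subseteq \omega$, let $g_Z(k)= k+2$ if $k \in Z$, and let $g_Z(k)=1$ otherwise. Define $A_Z$ to be the set of $w \in \mathsf{WF}$ such that
\[
w(\sigma)= g_Z\big(c^{\rho(w)}(\rho_w(\sigma))\big)
\]
for all nonempty $\sigma \in T_w$ whose rank is an $\varepsilon$-number. Let $A_Z^{<\alpha}= \{w \in A_Z \mid \rho(w)<\alpha\}$.
\end{definition}

So the labels of a member of $A_Z$ display the colours in $Z$ and conflate all other colours.

\begin{lemma} \label{Th:Basic}
Let $Z, Z' \subseteq \omega$.
\begin{itemize}
\item[(I)] The relation $w \in A_Z^{<\alpha}$ is $\Delta_1$ in $a$ and $Z$, uniformly over admissible sets.
\item[(II)] Both $A_Z$ and $\mathsf{WF} \backslash A_Z$ are $\Pi^1_1(a,Z)$.
\item[(III)] If $Z' \subseteq Z$, then $A_Z \leK A_{Z'}$.
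\end{itemize}
\end{lemma}

\begin{proof}
Remove the leaves of $T_w$ repeatedly, for $\alpha$ steps. This $\Sigma_1$ recursion decides whether $T_w$ is well-founded with rank below $\alpha$, and if so it produces $\rho_w$. The condition on the labels is then $\Delta_1$. This proves (I), and (II) follows using (A1) and (A2).

For (III), let $\pi: \omega \longrightarrow \omega$ fix $0$ and each $k+2$ with $k \in Z'$, and send every other number to $1$. Then $\pi \circ g_Z= g_{Z'}$ and $T_{\pi \circ w}= T_w$. So $w \in A_Z$ implies $\pi \circ w \in A_{Z'}$, which in turn implies $w \in \mathsf{WF}$. By (II) and (K2), the restriction of $\chi_{A_Z}$ to $\mathsf{WF}$ is partial recursive in $\twoE$, $a$ and $Z$. To decide whether a labelled tree $w$ is in $A_Z$, ask whether $\pi \circ w \in A_{Z'}$. If it is not, then $w \notin A_Z$. If it is, then this partial function gives the answer. \Square
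\end{proof}

We now use the end extensions of section \ref{sec:extensions} to rule out reductions.

\begin{theorem} \label{Th:NonReduction}
Let $Z, Z' \subseteq \omega$, let $k \in Z' \backslash Z$ and let $l \in \omega \backslash (Z \cup Z')$. Call a regular uncountable cardinal $\theta$ {\bf good} if both $\{\xi<\theta \mid c(\xi)=k\}$ and $\{\xi<\theta \mid c(\xi)=l\}$ are stationary in $\theta$. If there are arbitrarily large good cardinals, then $A_Z \not\leK A_{Z'}$.
\end{theorem}

\begin{proof}
Write $B= A_{Z'}$. Suppose that $\chi_{A_Z}$ is recursive in $\chi_B$, $\twoE$ and a real $x$. We may assume that $a$, $Z$ and $Z'$ are recursive in $x$.

Fix $m \geq 3$ large enough that $\mathsf{ZFC}_m$ proves the finitely many theorems of $\mathsf{ZFC}$ that are applied inside models below. These are Lemma \ref{Th:Local}, Theorem \ref{Th:NoTransformation}, the unboundedness of the limit cardinals, the relevant instances of the Forcing Theorem, and the statement that set forcing forces a fixed finite fragment of $\mathsf{ZFC}$ that implies $\mathsf{ZFC}_3$. Let $M$ and $\mathcal{N}$ be given by Theorem \ref{Th:Extension}, with $x \in M$ and with $M$ satisfying that there are arbitrarily large good cardinals. Let $\delta$ be the height of $M$. Since $V_\alpha^{\mathcal{N}}= V_\alpha^M$ for all $\alpha<\delta$, the two models agree below $\delta$ about cardinals, regularity and stationarity. By Lemma \ref{Th:Local}, they also agree below $\delta$ about $c$, and so about goodness. For the rest of the proof, all of these notions are computed in $\mathcal{N}$.

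Choose a nonstandard limit ordinal $\nu$ of $\mathcal{N}$. In $\mathcal{N}$, define functions $d$ and $f$ with domain $\nu$ as follows. Let $d(\xi)= g_Z(c(\xi))$. Let $f(\beta)= \theta^+$, where $\theta$ is the least good cardinal above $\beta$, and let $f(\beta)=0$ if there is no such cardinal. By the choice of $M$, if $\beta<\delta$, then $\theta$ exists and $f(\beta)<\delta$.

Since $\mathcal{N}$ is countable, there is a filter $G$ that is generic over $\mathcal{N}$ for $\mathbb{P}(\nu,d)^{\mathcal{N}}$. Let $\mathcal{K}= \mathcal{N}[G]$. This model has the same ordinals as $\mathcal{N}$, so its standard ordinals are those below $\delta$. Let $y$ be the generic labelled tree, and let
\[
z= x \oplus y \qquad \textrm{and} \qquad H= L_\delta[z].
\]
By Lemma \ref{Th:Underspill}, $H$ is admissible.

We first show that
\begin{equation} \label{eq:Bound}
\textrm{if } \beta<\delta \textrm{ and } w \in B \cap L_\beta[z], \textrm{ then } \rho(w)<f(\beta).
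\end{equation}
Let $\theta$ be the least good cardinal above $\beta$, and suppose that $\alpha= \rho(w) \geq \theta^+$. By (A1), $\alpha<\delta$ and $\rho_w \in H$, so $\mathcal{K}$ sees that $T_w$ is well-founded and computes its ranks correctly. Let $e= g_{Z'} \circ c \upharpoonright \theta$. The function $c^\alpha$ is absolute, and by Lemma \ref{Th:Local} it agrees with $c$ below $\theta$. Since $w \in A_{Z'}$, it follows that $w$ satisfies (a) and (b) of Theorem \ref{Th:NoTransformation} in $\mathcal{K}$. By Lemma \ref{Th:Schemes}, some $\theta$-scheme of $M$ transforms $y$ into $w$. Its formulae lie in the well-founded part of $\mathcal{K}$, so this also holds in $\mathcal{K}$. Now let
\[
S_0= \{\xi<\theta \mid c(\xi)=k\} \qquad \textrm{and} \qquad S_1= \{\xi<\theta \mid c(\xi)=l\}.
\]
These sets are stationary in $\mathcal{N}$. The function $d$ has value $1$ on both of them, while $e$ has value $k+2$ on $S_0$ and value $1$ on $S_1$. This contradicts Theorem \ref{Th:NoTransformation} in $\mathcal{N}$, and (\ref{eq:Bound}) is proved.

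Next we show that $H$ is $B$-admissible. For $\beta<\delta$, (\ref{eq:Bound}) gives
\[
B \cap L_\beta[z]= A_{Z'}^{<f(\beta)} \cap L_\beta[z].
\]
This set belongs to $H$ by Lemma \ref{Th:Basic}(I) and $\Delta_1\textsf{-Separation}$. In $\mathcal{K}$, let $\beta(w)$ denote the least $\beta$ with $w \in L_\beta[z]$. Since $f$ is a set in $\mathcal{K}$, so is
\[
B^*= \{w \in L_\nu[z] \mid w \in A_{Z'}^{<f(\beta(w))}\}.
\]
For $w \in H$, both $\beta(w)$ and $f(\beta(w))$ are standard, so $\mathcal{K}$ evaluates the defining condition correctly. By (\ref{eq:Bound}), $B^*$ and $B$ have the same members in $H$. So $H$ is $B$-admissible by Lemma \ref{Th:Underspill}.

Finally, for $\sigma \in \mathsf{Seq}$, let $y_\sigma$ be the labelled tree $\tau \mapsto y(\sigma^\frown \tau)$, and let
\[
I= \{\sigma \in \mathsf{Seq} \mid y_\sigma \in A_Z\}.
\]
By the choice of $x$, the real $I$ is recursive in $\chi_B$, $\twoE$ and $z$. So $I \in H$ by (K3). By (A1) and $\Sigma_1\textsf{-Collection}$ in $H$, the ordinals $\rho(y_\sigma)$ with $\sigma \in I$ are bounded below $\delta$.

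On the other hand, let $\alpha<\delta$ be any uncountable limit cardinal of $M$. By genericity, some node $\sigma$ has tag $\alpha$. All of its descendants have standard tags, so $T_{y_\sigma}$ really is well-founded, its rank is $\alpha$, and its infinite ranks coincide with the tags. If the rank $\xi$ of a nonempty node of this tree is an $\varepsilon$-number, then its label is $d(\xi)= g_Z(c(\xi))$. This equals $g_Z(c^\alpha(\xi))$ by Lemma \ref{Th:Local}. So $\sigma \in I$. Since such $\alpha$ are unbounded in $\delta$, we have a contradiction. \Square
\end{proof}

\begin{theorem} \label{Th:Main}
Suppose that $a^\#$ does not exist. Then there is an infinite $N' \subseteq \omega$ such that, for all $Z, Z' \subseteq N'$,
\[
A_Z \leK A_{Z'} \textrm{ if and only if } Z' \subseteq Z.
\]
Consequently,
\begin{itemize}
\item[(I)] there are infinitely many pairwise Kleene incomparable $\Pi^1_1(a)$ sets;
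\item[(II)] $\langle \mathcal{P}(\omega), \subseteq \rangle$ embeds into the Kleene degrees of coanalytic sets;
\item[(III)] there are $2^{\aleph_0}$ pairwise Kleene incomparable coanalytic sets.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N$ be given by Theorem \ref{Th:Stationary}, let $l \in N$ and let $N'= N \backslash \{l\}$. Let $Z, Z' \subseteq N'$. If $Z' \subseteq Z$, then $A_Z \leK A_{Z'}$ by Lemma \ref{Th:Basic}(III). Otherwise there is $k \in Z' \backslash Z$, and $A_Z \not\leK A_{Z'}$ by Theorem \ref{Th:NonReduction}.

The sets $A_{\{k\}}$ with $k \in N'$ are $\Pi^1_1(a)$ by Lemma \ref{Th:Basic}(II), which gives (I). The map $Z \mapsto A_{N' \backslash Z}$ gives (II). An almost disjoint family of $2^{\aleph_0}$ infinite subsets of $N'$ gives (III). \Square
\end{proof}

This settles Post's problem one real at a time. In particular, if $0^\#$ does not exist, then it has a solution by lightface $\Pi^1_1$ sets, even though the reductions may use arbitrary real parameters.

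\begin{corollary} \label{Th:Lightface}
For every real $a$, the following are equivalent:
\begin{itemize}
\item[(I)] $a^\#$ exists;
\item[(II)] every $\Pi^1_1(a)$ set is either Borel or Kleene complete;
\item[(III)] any two $\Pi^1_1(a)$ sets are Kleene comparable.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{Th:Steel}(I) shows that (I) implies (II), and (K1) shows that (II) implies (III). Theorem \ref{Th:Main}(I) shows that (III) implies (I). \Square
\end{proof}

Since there are only $2^{\aleph_0}$ coanalytic sets, Theorems \ref{Th:Steel} and \ref{Th:Main} also yield the following dichotomy.

\begin{corollary}
If analytic determinacy holds, then there are exactly two Kleene degrees of coanalytic sets. If it fails, then there are exactly $2^{\aleph_0}$. \Square
\end{corollary}

We end with the strengthening of Harrington's theorem on Borel isomorphisms.

\begin{corollary}
If every real has a sharp, then there is exactly one Borel isomorphism type of non-Borel analytic sets of reals. Otherwise there are exactly $2^{\aleph_0}$.
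\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{Th:Steel}(II). For the second, consider the complements of the sets given by Theorem \ref{Th:Main}(III). They are analytic and pairwise Kleene incomparable, so none of them is Borel. A Borel isomorphism between two sets of reals extends to a Borel isomorphism between Borel sets that contain them (see \cite[Section 12]{kec95}). So if two of our sets were Borel isomorphic, then each would be the preimage of the other under a Borel function. By (K1), this is impossible. \Square
\end{proof}

\end{document}
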